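\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\opt}{opt}
\def\DEF#1{\textbf{\emph{#1}}}
\newcommand{\MCS}{\textsc{Minimum Consistent Subset}}
\newcommand{\PML}{\textsc{Planar Max-Closed Labeling}}

\begin{document}

\title{Consistent Subsets Are Hard to Approximate\\ in the Plane and in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of sites in a colored metric space is consistent if each of its Voronoi cells is monochromatic. Finding a smallest consistent set is the nearest neighbor condensation problem, posed by Hart in 1968. It is also the optimization version of the inverse Voronoi problem. We show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, no polynomial-time algorithm approximates it within a factor $n^{o(1/\log\log n)}$. This holds for two colors, both for $n$ points in the Euclidean plane and for $n$-vertex planar graphs with unit edge-lengths. To our knowledge, not even a polynomial-time approximation scheme had been excluded in either setting. Under the Exponential Time Hypothesis we also show that any polylogarithmic factor requires time $n^{(\log n)^{1-o(1)}}$.

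\medskip
\textbf{Keywords:} Voronoi diagram, inverse Voronoi problem, consistent subset, nearest neighbor condensation, planar graphs, hardness of approximation, parameterized complexity.
\end{abstract}

\section{Introduction}

Consider a finite metric space $X$ whose points are colored, and a nonempty set $\Sigma\subseteq X$ of \DEF{sites}. The \DEF{Voronoi cell} of a site consists of the points of $X$ for which it is a nearest site. A point is \DEF{classified} by $\Sigma$ if all its nearest sites have its color. The set $\Sigma$ is \DEF{consistent} if it classifies every point, that is, if all cells are monochromatic. The following problem goes back to Hart~\cite{Hart}, who wanted to shrink the training set of the nearest neighbor rule.

\begin{quote}
\MCS\\
Input: A metric space $X$ with $n$ colored points.\\
Task: Find a consistent set $\Sigma\subseteq X$ of minimum size.
\end{quote}

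We denote the minimum size by $\opt(X)$. Since $X$ itself is consistent, a factor $n$ is trivial to achieve. The classical geometric case is that of points in the Euclidean plane. There the problem has been known to be NP-hard since 1991~\cite{Wilfong}, but its approximability has remained open.

\paragraph{Graphic version.}
Bonnet, Cabello, Mohar and P\'erez-Ros\'es~\cite{BCMP} studied the problem of deciding whether given vertex sets $U_1,\dots,U_k$ of a graph are the Voronoi cells of some sites, in the shortest-path metric. They proved that it is NP-hard in planar graphs. They then proposed to minimize $|\Sigma|$ subject to each $U_i$ being a union of cells, and asked for approximation algorithms.

When the sets $U_i$ are disjoint, this is \MCS\ with color classes $U_i$. Indeed, a consistent set is feasible for their problem. Conversely, from a feasible set we can delete all sites whose cell is not monochromatic. Every vertex keeps one of its nearest sites, so the other cells do not change.

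\paragraph{Our results.}
We show that in both planar settings the problem is hard to approximate within an almost polynomial factor.

\begin{theorem}
\label{thm:main}
Let $\gamma\colon\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no polynomial-time algorithm approximates \MCS\ within a factor
\[
	n^{1/(\gamma(n)\log\log n)}.
\]
This holds for two colors in each of the following settings:
\begin{itemize}
\item[\rm (a)] points in the Euclidean plane with integer coordinates bounded by a polynomial in $n$;
\item[\rm (b)] planar graphs with unit edge-lengths.
\end{itemize}
\end{theorem}

The factor exceeds $2^{(\log n)^{1-\varepsilon}}$ for every $\varepsilon>0$ when $\gamma$ grows slowly. In particular, constant and polylogarithmic factors are excluded, which answers the question of~\cite{BCMP} in the negative for all such factors. Under the Exponential Time Hypothesis we obtain a tradeoff between the factor and the running time.

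\begin{theorem}
\label{thm:eth}
Let $\alpha,\beta>0$ be constants with $\alpha+\beta<1$. Unless the Exponential Time Hypothesis fails, no algorithm approximates \MCS\ within a factor $2^{(\log n)^\alpha}$ in time $n^{O((\log n)^\beta)}$. This holds for two colors in both settings of Theorem~\ref{thm:main}.
\end{theorem}

Some authors resolve ties differently. Call $\Sigma$ \DEF{weakly consistent} if each point has \emph{at least one} nearest site of its color. Both theorems also hold for weakly consistent sets, in the Euclidean plane and in planar graphs with edge-lengths $1$ and $2$.

The proof starts from the usual encoding of a $k$-clique in a $k\times k$ grid, which gives a gap of only $1+\Omega(1/k^2)$. We arrange that the whole cost is carried by Boolean vertices. Replacing each of them by a copy of the instance squares the gap and preserves planarity. Such self-composition normally squares the size too, and then so small a gap is of no use. The key point is that, for a graph with $\nu$ vertices, we need only $(k\log\nu)^{O(1)}$ Boolean vertices, and it is their number that governs the growth. We can therefore compose about $\log\nu/\log\log\nu$ times within polynomial size.

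It remains to realize the resulting constraints with Voronoi diagrams. A solution may use several sites in a gadget where one is intended, and a neighboring gadget then sees only the nearest of them. For this reason we use only constraints that are closed under taking maxima.

\paragraph{Related work.}
In the plane, Wilfong~\cite{Wilfong} proved NP-hardness for three colors, and Khodamoradi, Krishnamurti and Roy~\cite{KKR} for two. Biniaz et al.~\cite{Biniaz} find an optimal solution of size $k$ in time $n^{O(\sqrt k)}$, and Chitnis~\cite{Chitnis} gave a matching conditional lower bound. All these results concern exact solutions.

The closest earlier work is by Gottlieb, Kontorovich and Nisnevitch~\cite{GKN}. They reduce from \textsc{Label Cover} to show NP-hardness of approximation within $2^{(\log n)^{1-o(1)}}$ in abstract metric spaces. Their metrics are designed for the reduction, and the result does not apply to the plane or to planar graphs. For weakly consistent sets in graphs, see Banik et al.~\cite{Banik} and Ganian, Vasilakis and Wietheger~\cite{GVW}. Manna~\cite{Manna} studies consistent sets in trees and leaves planar graphs open.

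We borrow several ideas. The grid is Marx's tiling problem~\cite{Marx}, and max-closed constraints are due to Jeavons and Cooper~\cite{JC}. Self-composition has been used for longest paths~\cite{KMR} and for monotone satisfying assignments~\cite{ABMP}. Codes of polylogarithmic length are used to create parameterized gaps in~\cite{KLM}, and our set system is the polynomial design of~\cite{NW}. Encoding a choice by the length of a private path comes from the pathwidth reduction in~\cite{BCMP}. Finally, a set of points that must be selected entirely or not at all is used in~\cite{GKN} to simulate weights. Our zippers are a planar form of that gadget, and they also test an equality.

\paragraph{Roadmap.}
Section~\ref{sec:basic} introduces a labeling problem on planar graphs, and Section~\ref{sec:gap} creates a gap for it. Sections~\ref{sec:graphs} and~\ref{sec:plane} transfer the gap to planar graphs and to the Euclidean plane. Theorems~\ref{thm:main} and~\ref{thm:eth} are derived in Section~\ref{sec:hardness}.

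\section{Basics}
\label{sec:basic}

Logarithms are in base $2$, graphs are simple, and $\omega(F)$ is the largest size of a clique in the graph $F$. The two colors are red and blue.

\paragraph{Complexity assumptions.}
If $\mathrm{FPT}\ne\mathrm{W[1]}$, then one cannot decide whether $\omega(F)\ge k$ in time $f(k)|V(F)|^{O(1)}$ for any computable $f$~\cite{Cygan}. The Exponential Time Hypothesis implies that \textsc{3-SAT} with $m$ clauses cannot be solved in time $2^{o(m)}$~\cite{IPZ}. For Theorem~\ref{thm:eth}, and only there, we use the PCP theorem of quasi-linear size.

\begin{theorem}[Dinur~\cite{Dinur}, building on Ben-Sasson and Sudan~\cite{BS}]
\label{thm:pcp}
There are a constant $\eta\in(0,1)$ and a polynomial-time algorithm that maps a 3-CNF formula $\phi_0$ with $m_0$ clauses to a 3-CNF formula $\phi$ with $m\le m_0(\log m_0)^{O(1)}$ clauses such that the following holds. If $\phi_0$ is satisfiable, then so is $\phi$. Otherwise, every assignment falsifies at least $\eta m$ clauses of $\phi$.
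\end{theorem}

\paragraph{Max-closed labelings.}
A set $R$ of pairs of integers is \DEF{max-closed} if
\[
	(a,b),(a',b')\in R ~\Longrightarrow~ (\max\{a,a'\},\max\{b,b'\})\in R.
\]
Then $R$ contains the coordinatewise maximum of each of its nonempty finite subsets. The equality relation and all one-element relations are max-closed. We need two further examples.

\begin{lemma}
\label{le:relations}
Let $A$ and $B$ be sets of nonnegative integers and let $\varphi\colon A\to\mathbb Z$ be an arbitrary function. The following relations are max-closed:
\[
	\{(a,b)\in A\times B \mid a=0 \Leftrightarrow b=0\},\qquad
	\{(a,b)\in A\times B \mid b\ge\varphi(a)\}.
\]
\end{lemma}
\begin{proof}
The set $A\times B$ is max-closed. In the first relation, the maximum of two pairs is $(0,0)$ if both are $(0,0)$, and otherwise it has two nonzero coordinates. In the second, take $(a,b)$ and $(a',b')$ with $a\ge a'$. Then $\max\{b,b'\}\ge b\ge\varphi(a)$.
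\end{proof}

Note that $\varphi$ need not be monotone. Our intermediate problem is the following.

\begin{quote}
\PML\\
Input: A connected planar graph $H$ with at least one edge, an integer $q\ge1$, a max-closed relation $R_{uv}\subseteq\{0,\dots,q\}^2$ for each edge $uv$, and a set $T\subseteq V(H)$ of \DEF{tolls}.\\
Task: A \DEF{labeling} is a map $h\colon V(H)\to\{0,\dots,q\}$ with $(h(u),h(v))\in R_{uv}$ for each edge $uv$. Minimize its \DEF{cost}, the number of tolls $v$ with $h(v)\ne0$.
\end{quote}

Here each edge has a fixed orientation, used only to read its relation. We consider only instances $I$ that have a labeling, so all relations are nonempty. We write $\opt(I)$ for the minimum cost and $|I|=|V(H)|+q$ for the size.

\section{Creating a gap for planar labelings}
\label{sec:gap}

In this section we prove the following.

\begin{theorem}
\label{thm:gap}
Let $F$ be a graph with $\nu$ vertices and at least one edge, and let $k\ge2$ and $s\ge1$ be integers. In time $(\nu(k\log\nu)^s)^{O(1)}$ we can compute an integer $K\ge1$ and an instance $I$ of \PML, with $q=\nu^2$ and $|I|\le(\nu(k\log\nu)^s)^{O(1)}$, such that:
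\begin{itemize}
\item if $\omega(F)\ge k$, then $\opt(I)\le K$;
\item if $\omega(F)<k$, then $\displaystyle\opt(I)\ge K\Bigl(1+\frac{k-\omega(F)}{4k^2}\Bigr)^s$.
\end{itemize}
\end{theorem}

Set $\ell=\lceil\log\nu\rceil$ and take a prime $p$ with $2\ell\le p\le4\ell$. Assign to the vertices $x$ of $F$ distinct polynomials $f_x$ over $\mathbb F_p$ of degree less than $\ell$, and put
\[
	A_x=\{(t,f_x(t))\mid t\in\mathbb F_p\}\subseteq\mathbb F_p^2.
\]
Two distinct polynomials agree in fewer than $\ell\le p/2$ points. Hence
\begin{equation}
\label{eq:code}
	|A_x|=p,\qquad |A_x\cup A_y|\ge 3p/2\quad\text{for } x\ne y.
\end{equation}

Consider the $k\times k$ grid graph, with vertex $g_{ij}$ in row $i$ and column $j$. A pair $(x,y)$ of vertices of $F$ is \DEF{allowed} at $g_{ij}$ if either $i=j$ and $x=y$, or $i\ne j$ and $xy\in E(F)$. A grid vertex holding $(x,y)$ \DEF{shows} $x$ on its edges along the row, and it shows $y$ on its edges along the column.

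A \DEF{tiling} assigns an allowed pair to each grid vertex. No agreement between neighbors is required, so tilings exist. The \DEF{weight} of a grid edge is $|A_x\cup A_{x'}|$, where $x$ and $x'$ are shown on it by its two ends. Let $\mu$ be the minimum, over all tilings, of the total weight of the $2k(k-1)$ grid edges. Put $\mu_0=2k(k-1)p$.

\begin{lemma}
\label{le:tiling}
If $\omega(F)\ge k$, then $\mu\le\mu_0$. Otherwise, $\mu\ge\mu_0+(k-\omega(F))\,p/2$.
\end{lemma}
\begin{proof}
If $x_1,\dots,x_k$ form a clique, assign $(x_i,x_j)$ to $g_{ij}$. Then every grid edge has weight $p$.

Now take any tiling, and let $(x_i,x_i)$ be the pair at $g_{ii}$. Call a grid edge \emph{broken} if its ends show different vertices on it. Call an index $i$ \emph{intact} if neither row $i$ nor column $i$ contains a broken edge. For distinct intact indices $i$ and $j$, the pair at $g_{ij}$ is $(x_i,x_j)$, and thus $x_ix_j\in E(F)$. So at most $\omega(F)$ indices are intact. Each grid edge lies in exactly one row or column, and therefore at least $k-\omega(F)$ edges are broken. The bound follows from~\eqref{eq:code}.
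\end{proof}

Set $q=\nu^2$ and identify the ordered pairs of vertices of $F$ with the labels $1,\dots,q$ in an arbitrary way. We define graphs $H_0,\dots,H_s$ with relations and tolls. Each has a distinguished vertex, its \DEF{port}. The possible labels of a port are $0$ and $1$. The possible labels of a grid vertex are $0$ and the pairs allowed at it. All relations are restricted to the possible labels.

The graph $H_0$ is a single vertex, which is both its port and a toll. For $r\ge1$, we build $H_r$ as follows.
\begin{itemize}
\item We take a $k\times k$ grid and a new vertex adjacent to $g_{11}$. The new vertex is the port. Each edge introduced so far requires that its two labels are both zero or both nonzero.
\item For each grid edge $e$ and each $\sigma\in\mathbb F_p^2$, we add a copy of $H_{r-1}$ and join its port $z(e,\sigma)$ to both ends of $e$.
\item The edge between an end $g$ of $e$ and $z(e,\sigma)$ requires the following: if $g$ has a nonzero label and shows on $e$ a vertex $x$ with $\sigma\in A_x$, then $z(e,\sigma)$ has label $1$.
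\item The tolls of $H_r$ are the tolls of the copies of $H_{r-1}$.
\end{itemize}

All these relations are max-closed by Lemma~\ref{le:relations}. The graph $H_r$ is connected. It is also planar, since it arises from a grid by adding a leaf, adding paths of length two parallel to edges, and attaching planar graphs at single vertices.

\begin{lemma}
\label{le:product}
The minimum cost of a labeling of $H_r$ in which the port has label $1$ is $\mu^r$.
\end{lemma}
\begin{proof}
This is clear for $r=0$. Let $r\ge1$ and take such a labeling. All vertices of the grid have nonzero labels, so they form a tiling. If $x$ and $x'$ are shown on the grid edge $e$, then $z(e,\sigma)$ has label $1$ for each $\sigma\in A_x\cup A_{x'}$. Thus at least $\mu$ copies of $H_{r-1}$ have label $1$ at their port. The copies are disjoint, and by induction each of these costs at least $\mu^{r-1}$.

Conversely, label the grid with a tiling of weight $\mu$. This forces label $1$ at the ports of exactly $\mu$ copies. In those copies use a labeling of cost $\mu^{r-1}$. In all other copies use label $0$ everywhere, which satisfies their relations and costs nothing.
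\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We obtain $I$ from $H_s$ by attaching a leaf to the port, with a one-element relation that forces label $1$ at the port. Then $\opt(I)=\mu^s$ by Lemma~\ref{le:product}. For $K=\mu_0^s$, both claims follow from Lemma~\ref{le:tiling}, because $p/(2\mu_0)\ge1/(4k^2)$.

The graph $H_r$ consists of $k^2+1$ vertices and $2k(k-1)p^2=O((k\log\nu)^2)$ copies of $H_{r-1}$. Hence $H_s$ has $(k\log\nu)^{O(s)}$ vertices. Each relation can be listed in time $\nu^{O(1)}$.
\end{proof}

\section{From labelings to planar graphs}
\label{sec:graphs}

\begin{theorem}
\label{thm:graphs}
Given an instance $I$ of \PML, we can compute in time $|I|^{O(1)}$ an integer $M\ge1$ and a two-colored connected planar graph $G$, with unit edge-lengths and at least $q$ vertices, such that
\[
	M\opt(I)~\le~\opt(G)~\le~M(\opt(I)+1).
\]
\end{theorem}

A \DEF{region} of a two-colored graph is a connected component of the subgraph induced by one color. For a set $\Sigma$ of sites, let $\delta(v)$ be the smallest number of edges on a path from $v$ to a site inside the region of $v$. If that region has no site, then $\delta(v)=\infty$.

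\begin{lemma}
\label{le:boundary}
Let $G$ be a connected two-colored graph in which bichromatic edges have length $1$ and all other edges have the same length $\lambda\in\{1,2\}$. A nonempty set $\Sigma$ is consistent if and only if $\delta(u)=\delta(v)$ for each bichromatic edge $uv$. In that case every region contains a site. If $\lambda=2$, then every weakly consistent set is consistent.
\end{lemma}
\begin{proof}
Let $\Sigma$ be consistent. A nearest site of $v$ is also a nearest site of every vertex on a shortest path from $v$ to it. Such a path is therefore monochromatic. So the region of $v$ contains a site, and the distance from $v$ to $\Sigma$ is $\lambda\delta(v)$. If $uv$ is bichromatic, then a nearest site of $v$ is not a nearest site of $u$. Hence $\lambda\delta(u)<\lambda\delta(v)+1$, which gives $\delta(u)\le\delta(v)$. By symmetry, equality holds.

Conversely, assume the equalities. Since $G$ is connected, $\delta$ is finite everywhere. It changes by at most $1$ along a monochromatic edge, does not change along a bichromatic edge, and vanishes at sites. Thus a path from $v$ to a site of the other color has length at least $\lambda\delta(v)+1$, and $v$ is classified.

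If $\lambda=2$, then the distance between two vertices is odd exactly when their colors differ. So the nearest sites of a vertex all have the same color.
\end{proof}

In particular, $\opt(G)$ for unit lengths equals the minimum size of a weakly consistent set for $\lambda=2$.

Set $D=2q$. For $1\le r\le D$, an \DEF{$(r,m)$-guard} at a vertex $w$ is built as follows. We add a vertex $y$, join it to $w$ by $m$ internally disjoint paths of length $r+1$, and attach a pendant path of length $2D$ to $y$. The guard consists of the new vertices, and they all get the color opposite to that of $w$. The $m$ neighbors of $w$ in the guard are its \emph{entries}.

\begin{lemma}
\label{le:guard}
Let $d$ be an integer with $0\le d\le2D$. The minimum number of sites in an $(r,m)$-guard for which $\delta=d$ at all entries is $1$ if $d\ge r$, and it is $m$ if $d<r$.
\end{lemma}
\begin{proof}
Each entry is at distance $r$ from $y$. If $d\ge r$, take the vertex of the pendant path at distance $d-r$ from $y$. If $d<r$, then the vertices within distance $d$ of an entry, measured in the guard, are interior vertices of the path of that entry. So $m$ sites are needed, and one on each path at distance $d$ from its entry suffices.
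\end{proof}

We build $G$ from $I$ as follows.
\begin{itemize}
\item For each $v\in V(H)$, we take a red path of length $D$ with one end at $v$.
\item For each $uv\in E(H)$, we take a blue \emph{edge gadget}. It has two vertices $t_u$ and $t_v$, adjacent to $u$ and $v$ respectively. For each $(a,b)\in R_{uv}$ it has a \emph{candidate} $p_{a,b}$, joined to $t_u$ by a private path of length $D-a$ and to $t_v$ by a private path of length $D-b$.
\item At each vertex of an edge gadget that is not a candidate, we attach a $(1,M')$-guard.
\item At each toll of $H$, we attach a $(D,M)$-guard.
\end{itemize}

The regions of $G$ are the red paths of the first item, the edge gadgets and the guards. Their number does not depend on $M$ or $M'$. We let $M$ be this number and set $M'=M|V(H)|$. The graph $G$ is planar: each edge of $H$ is replaced by a series-parallel graph, and everything else is planar and attached at a single vertex.

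All private paths have length between $q$ and $2q$. Inside the edge gadget, any path from $p_{a,b}$ to $t_u$ other than the direct one uses three private paths. So the distances from $p_{a,b}$ to $t_u$ and $t_v$ inside the gadget are $D-a$ and $D-b$. Moreover, each vertex of the gadget is within distance $2D$ of each candidate.

\begin{lemma}
\label{le:graphs1}
If $I$ has a labeling $h$ of cost $c$, then $\opt(G)\le M(c+1)$.
\end{lemma}
\begin{proof}
On the red path of $v$, select the vertex at distance $D-h(v)$ from $v$. In the gadget of $uv$, select $p_{h(u),h(v)}$. Then $\delta(t_u)=\delta(u)$ and $\delta(t_v)=\delta(v)$. In each guard, select sites by Lemma~\ref{le:guard} so that $\delta$ at the entries agrees with $\delta$ at the guarded vertex. The result is consistent by Lemma~\ref{le:boundary}.

A guarded vertex of an edge gadget has $1\le\delta\le2D$, so its guard needs one site. The guard of a toll $v$ needs one site if $h(v)=0$, and $M$ sites otherwise. In total we use at most $M+cM$ sites.
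\end{proof}

\begin{lemma}
\label{le:graphs2}
Every consistent set $\Sigma$ in $G$ satisfies $|\Sigma|\ge M\opt(I)$.
\end{lemma}
\begin{proof}
Since $M'\ge M\opt(I)$, we may assume that $|\Sigma|<M'$. By Lemmas~\ref{le:boundary} and~\ref{le:guard}, no vertex with a $(1,M')$-guard is a site. So the sites in each edge gadget form a nonempty set of candidates.

Define $h(v)=D-\delta(v)$ for $v\in V(H)$. For an edge $uv$, let $(a^*,b^*)$ be the coordinatewise maximum of the pairs $(a,b)$ whose candidates in its gadget are sites. This pair belongs to $R_{uv}$. We have $\delta(t_u)=D-a^*$ and $\delta(t_v)=D-b^*$, so Lemma~\ref{le:boundary} gives $(h(u),h(v))=(a^*,b^*)$. Thus $h$ is a labeling. Each toll $v$ with $h(v)\ne0$ has $\delta(v)<D$, and hence its guard contains at least $M$ sites.
\end{proof}

The construction takes polynomial time, so Theorem~\ref{thm:graphs} follows from Lemmas~\ref{le:graphs1} and~\ref{le:graphs2}.

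\section{From labelings to the Euclidean plane}
\label{sec:plane}

\begin{theorem}
\label{thm:plane}
Given an instance $I$ of \PML, we can compute in time $|I|^{O(1)}$ an integer $M\ge1$ and a two-colored set $P\subset\mathbb Z^2$, with $|P|\ge q$ and coordinates bounded by a polynomial in $|P|$, such that:
\begin{itemize}
\item $P$ has a consistent subset of size at most $M(\opt(I)+1)$;
\item every weakly consistent subset of $P$ has size at least $M\opt(I)$.
\end{itemize}
\end{theorem}

The set $P$ will consist of small groups of points that are far from each other. We first fix the positions of the groups and then describe their contents.

\subsection{Transforming to grid instances}

\begin{lemma}
\label{le:grid}
In polynomial time, and without changing $q$ or $\opt(I)$, we can transform $I$ so that $H$ is a subgraph of the grid $\mathbb Z^2$ with maximum degree at most $3$, each toll is a leaf, and no two tolls are adjacent.
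\end{lemma}
\begin{proof}
Attach a new leaf to each toll and make the leaf the toll instead. Fix a plane embedding, and replace each vertex of degree $d>3$ by a path on $d$ vertices, distributing the $d$ edges along the path in their cyclic order. All new edges get the equality relation.

A planar graph of maximum degree at most $4$ can be drawn in polynomial time on a grid of polynomial size, with vertices at grid points and edges as internally disjoint grid paths~\cite{TT}. Take such a drawing and subdivide each edge at all grid points on it. One piece keeps the relation of the edge, and the other pieces get equality. Each step gives a cost-preserving bijection between labelings.
\end{proof}

We translate $H$ so that a vertex is at the origin, and scale it so that its edges have length $80$. The vertices of $H$ are the \DEF{red nodes}, and the midpoints of its edges are the \DEF{blue nodes}. Each edge splits into two \DEF{links} of length $40$, each joining a red node to a blue node.

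Since degrees are at most $3$, each red node $v$ has an axis-parallel unit vector $w_v$ such that no link leaves $v$ in direction $-w_v$. Consider a link from $v$ to a blue node $b$, and put $e=(b-v)/40$. If $e$ is perpendicular to $w_v$, let $t=w_v$. Otherwise $e=w_v$, and we let $t$ be either unit vector perpendicular to $e$. The \DEF{gate} of the link is the point
\[
	c~=~v+20e+\tau t,\qquad\text{where }\
	\tau=\begin{cases}2&\text{if $t\in\{(1,0),(0,1)\}$,}\\ 1&\text{otherwise.}\end{cases}
\]
See Figure~\ref{fig:link}. Nodes and gates together are called \DEF{anchors}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
	\draw[gray] (-2,0)--(2,0) (0,0)--(0,2);
	\draw[dashed] (-2,0)--(-1,.3)--(0,0)--(1,.3)--(2,0) (0,0)--(.3,1)--(0,2);
	\fill[red] (0,0) circle (3pt);
	\fill[blue] (-2,0) circle (3pt) (2,0) circle (3pt) (0,2) circle (3pt);
	\node at (-1,.3) {$\times$}; \node at (1,.3) {$\times$}; \node at (.3,1) {$\times$};
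	\node at (0,-.35) {$v$}; \node at (2,-.35) {$b$}; \node at (1,.62) {$c$};
	\draw[->] (-2,1)--(-2,1.8) node[midway,left] {$w_v$};
	\draw[gray] (6,-.2)--(6,2.3);
	\foreach \y in {.3,1.0,1.7} \fill[red] (5.88,\y) circle (2pt);
	\foreach \y in {.65,1.35,2.05} \fill[blue] (6.12,\y) circle (2pt);
	\node at (6,-.05) {$\times$};
	\draw[->] (7,.6)--(7.7,.6) node[right] {$e$};
	\draw[->] (7,.6)--(7,1.3) node[above] {$t$};
\end{tikzpicture}
\caption{Left: a red node with three links and their gates. Right: the zipper at the gate $c$. The drawings are not to scale.}
\label{fig:link}
\end{figure}

\begin{lemma}
\label{le:anchors}
The anchors have the following properties.
\begin{itemize}
\item[\rm (a)] A gate is equidistant from the two ends of its link, at a distance between $20$ and $21$. Every other pair of distinct anchors is at distance more than $24$.
\item[\rm (b)] For the gate $c$ of a link at a red node $v$, the number $\kappa_c=\langle c-v,w_v\rangle$ is $1$, $2$ or $20$.
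\item[\rm (c)] For the gates $c,c'$ of the two links at a blue node $b$, we have $|\det(c-b,c'-b)|\in\{20,40,80\}$.
\end{itemize}
\end{lemma}
\begin{proof}
A gate is at distance $\sqrt{400+\tau^2}$ from both ends of its link. The links are edges of the grid $40\mathbb Z^2$. Their midpoints are at distance at least $20\sqrt2>28$ from each other, and at least $20\sqrt5$ from all grid points except their own ends. Each gate is within distance $2$ of the midpoint of its link. This proves (a).

Item (b) is immediate from the choice of $t$. For (c), write $c-b=-20e+\xi f$ and $c'-b=20e+\xi'f$, where $f\in\{(1,0),(0,1)\}$ is perpendicular to $e$ and $\xi,\xi'\in\{2,-1\}$. The determinant is $\pm20(\xi+\xi')$.
\end{proof}

\subsection{The point set}

Let $M$ be the number of nodes, and set $M'=M|V(H)|$. Note that $M\ge3$. At each anchor $o$ we place a group of points $\Lambda o+z$, where the \DEF{offsets} $z$ are integer vectors and the scale $\Lambda$ is fixed below. Groups at nodes are \DEF{clusters}, and groups at gates are \DEF{zippers}. Each point of a cluster has a \DEF{value} on each link at its node.

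\begin{itemize}
\item The cluster at a red node $v$ is red. It has the offsets $80a\,w_v$ for $a=0,\dots,q$, except that for a toll we only take $a=0$. The point with offset $80a\,w_v$ has value $a$ on all links at $v$.

\item The cluster at a blue node $b$ is blue. Let $b$ be the midpoint of the edge $uv$, and let $c$ and $c'$ be the gates of its links to $u$ and $v$. For each $(a,a')\in R_{uv}$ we take the offset $z$ defined by
\[
	\langle c-b,z\rangle=80\kappa_c\,a,\qquad \langle c'-b,z\rangle=80\kappa_{c'}\,a'.
\]
By Lemma~\ref{le:anchors}(c) and Cramer's rule, $z$ is unique and integral. This point has value $a$ on the link to $u$ and value $a'$ on the link to $v$.

\item The zipper of a link with vectors $e$ and $t$ has the offsets
\[
	z_j=50j\,t+(-1)^je,\qquad j=1,\dots,m.
\]
Its $j$-th point is red for odd $j$ and blue for even $j$. If the red end of the link is a toll, the zipper is \emph{short} and $m=M$. Otherwise it is \emph{long} and $m=M'$.
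\end{itemize}

In clusters of both colors, a point with offset $z$ at the node $o$, with value $a$ on the link with gate $c$, satisfies
\begin{equation}
\label{eq:value}
	\langle c-o,z\rangle=80\kappa_c\,a.
\end{equation}

Let $\rho$ be the largest norm of an offset, rounded up. Thus $100\le\rho=O(q+M')$. We set $\Lambda=3\rho^2$, which completes the definition of $P$. We have $|P|\ge\max\{q,M\}$, and all coordinates are bounded by a polynomial in $q+M$.

By Lemma~\ref{le:anchors}(a), the distances in $P$ fall into three disjoint ranges:
\begin{itemize}
\item[(i)] at most $2\rho$, for two points of the same group;
\item[(ii)] between $20\Lambda-2\rho$ and $21\Lambda+2\rho$, for a point of a zipper and a point of a cluster at an end of its link;
\item[(iii)] more than $24\Lambda-2\rho$, for all other pairs.
\end{itemize}
To compare distances in range (ii), we expand
\begin{equation}
\label{eq:expand}
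	\|(\Lambda o+z)-(\Lambda o'+z')\|^2=\Lambda^2\|o-o'\|^2+2\Lambda\langle o-o',z-z'\rangle+\|z-z'\|^2.
\end{equation}
We call the integer $\langle o-o',z-z'\rangle$ the \DEF{score} of the pair of points. The last term of~\eqref{eq:expand} is at most $4\rho^2<2\Lambda$. Therefore, if two pairs have the same anchor distance and different scores, the pair with the smaller score is strictly closer.

\begin{lemma}
\label{le:cascade}
If a weakly consistent set contains a point of a zipper, then it contains the whole zipper.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be consecutive points of the zipper, where $x$ is a site. Their distance is less than $51$. The only points of $P$ within distance $51$ of $y$ are $y$ and its neighbors in the zipper, and these neighbors have the color opposite to that of $y$. Since some nearest site of $y$ has its color, $y$ is a site.
\end{proof}

\begin{lemma}
\label{le:link}
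Let $\Sigma\subseteq P$. Consider a link whose zipper contains no site, and assume that at least one of the two clusters at its ends contains a site. Call the link \emph{balanced} if both clusters contain sites and the largest value of a site on this link is the same in both.
\begin{itemize}
\item[\rm (a)] If the link is balanced, then $\Sigma$ classifies all points of its zipper.
\item[\rm (b)] If the link is not balanced, then $\Sigma$ is not weakly consistent.
\end{itemize}
\end{lemma}
\begin{proof}
Because of the three ranges, the nearest sites of each point of the zipper lie in the two clusters. The zipper has points of both colors, so (b) holds if one cluster has no site.

Assume that both have sites. Let $v$ and $b$ be the red and blue ends of the link, $c$ its gate, and $a$ and $a'$ the largest values of a site at $v$ and at $b$. The anchors $v$ and $b$ are equidistant from $c$. By~\eqref{eq:value}, the smallest scores of the $j$-th point of the zipper with a site at $v$ and with a site at $b$ are
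\[
	\langle c-v,z_j\rangle-80\kappa_c\,a\qquad\text{and}\qquad\langle c-b,z_j\rangle-80\kappa_c\,a'.
\]
The first minus the second equals
\[
	\langle b-v,z_j\rangle+80\kappa_c(a'-a)~=~40(-1)^j+80\kappa_c(a'-a).
\]
If $a=a'$, this is negative for odd $j$ and positive for even $j$, which proves (a). If $a\ne a'$, it has the sign of $a'-a$ for every $j$. Then all nearest sites of all points of the zipper have the same color, which proves (b).
\end{proof}

\subsection{Correctness}

\begin{lemma}
\label{le:plane1}
If $I$ has a labeling $h$ of cost $r$, then $P$ has a consistent subset of size $M(r+1)$.
\end{lemma}
\begin{proof}
We select one point in each cluster. At a red node $v$ that is not a toll, we take the point of value $h(v)$. At a toll we take the only point. At the midpoint of $uv$ we take the point of the pair $(h(u),h(v))$. In addition, we select the whole zipper at each toll $v$ with $h(v)\ne0$. This gives $M+rM$ sites.

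The nearest sites of a cluster point lie in its own cluster, so it is classified. A point of a selected zipper is its own nearest site. Every other zipper belongs to a balanced link, and Lemma~\ref{le:link}(a) applies.
\end{proof}

\begin{lemma}
\label{le:plane2}
Every weakly consistent set $\Sigma\subseteq P$ satisfies $|\Sigma|\ge M\opt(I)$.
\end{lemma}
\begin{proof}
Since $M'\ge M\opt(I)$, we may assume that $|\Sigma|<M'$. By Lemma~\ref{le:cascade}, no long zipper contains a site. Call a node \emph{occupied} if its cluster contains a site.

We first show that some blue node is occupied. If no zipper contains a site, then some node is occupied, and by Lemma~\ref{le:link}(b) so are both ends of any link at it. Otherwise, $\Sigma$ contains a whole short zipper. Let $c$ be its gate and $b$ the blue end of its link, and suppose that $b$ is not occupied. No two tolls are adjacent, so the other zipper at $b$ is long and has no site. Hence the nearest sites of a point $\Lambda b+z$ of the cluster at $b$ lie in the zipper at $c$. The score of this point with the $j$-th point of that zipper is
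\[
	\langle c-b,z_j-z\rangle~=~50\tau j-20(-1)^j-\langle c-b,z\rangle.
\]
As $\tau\ge1$, the unique minimum is at $j=1$. So the only nearest site of this blue point is red, a contradiction.

The links with long zippers form a connected graph on the nodes that are not tolls, because tolls are leaves. Starting from an occupied blue node and applying Lemma~\ref{le:link}(b) repeatedly, we see that all these nodes are occupied and all these links are balanced.

For a vertex $v$ of $H$ that is not a toll, let $h(v)$ be the largest value of a site in its cluster. For a toll $v$, consider its unique link, and let $h(v)$ be the largest value on this link of a site at its blue end. By balance, for every edge $uv$ the pair $(h(u),h(v))$ is the coordinatewise maximum of the pairs selected at the midpoint of $uv$. Since $R_{uv}$ is max-closed, $h$ is a labeling.

Finally, let $v$ be a toll with $h(v)\ne0$. The cluster at $v$ only has the value $0$, so the link at $v$ cannot be balanced. By Lemmas~\ref{le:link}(b) and~\ref{le:cascade}, all $M$ points of its zipper are sites. There are at least $\opt(I)$ such tolls.
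\end{proof}

Theorem~\ref{thm:plane} follows from Lemmas~\ref{le:grid}, \ref{le:plane1} and~\ref{le:plane2}.

\section{Hardness of approximation}
\label{sec:hardness}

We combine Theorem~\ref{thm:gap} with Theorem~\ref{thm:graphs} or Theorem~\ref{thm:plane}. From $F$, $k$ and $s$ we compute, in time $(\nu(k\log\nu)^s)^{O(1)}$, the integer $L=MK$ and an instance $X$ in the desired setting. It has $n$ points, where
\begin{equation}
\label{eq:size}
	\nu~\le~n~\le~(\nu(k\log\nu)^s)^{O(1)}.
\end{equation}
Since $M(K+1)\le2L$, we have
\begin{equation}
\label{eq:gap}
\begin{aligned}
	\omega(F)\ge k&~\Longrightarrow~\opt(X)\le2L,\\
	\omega(F)<k&~\Longrightarrow~\opt(X)\ge L\Bigl(1+\frac{k-\omega(F)}{4k^2}\Bigr)^s.
\end{aligned}
\end{equation}
The same bounds hold for weakly consistent sets, by Theorem~\ref{thm:plane} in the plane and by Lemma~\ref{le:boundary} in graphs with edge-lengths $1$ and $2$. So the following proofs cover those variants too. We will use that $1+x\ge2^x$ for $0\le x\le1$.

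\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that a polynomial-time algorithm achieves the factor $r(n)=n^{1/(\gamma(n)\log\log n)}$. We want to decide whether $\omega(F)\ge k$, where $k\ge2$ and $F$ has $\nu$ vertices and at least one edge.

Take $s=\lfloor\log\nu/\log\log\nu\rfloor$. If $k\le\log\nu$, then $(k\log\nu)^s\le\nu^2$. The reduction then takes polynomial time, and $\nu\le n\le\nu^C$ for an absolute constant $C$. There is a computable function $\nu_0$ such that each $\nu\ge\nu_0(k)$ satisfies
\[
	k\le\log\nu,\qquad s>8k^2,\qquad\gamma(\nu)\ge16Ck^2.
\]
For $\nu<\nu_0(k)$ we use brute force. For $\nu\ge\nu_0(k)$ we have
\[
	\log r(n)~\le~\frac{C\log\nu}{\gamma(\nu)\log\log\nu}~\le~\frac{2Cs}{\gamma(\nu)}~\le~\frac{s}{8k^2}~<~\frac{s}{4k^2}-1.
\]
Hence $2r(n)<(1+1/(4k^2))^s$. By~\eqref{eq:gap}, the algorithm returns fewer than $L(1+1/(4k^2))^s$ sites on $X$ if and only if $\omega(F)\ge k$. The total time is $f(k)+\nu^{O(1)}$ for a computable $f$, and so $\mathrm{FPT}=\mathrm{W[1]}$.
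\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Assume that such an algorithm exists, and fix a rational $\theta$ with $\beta<\theta<1-\alpha$. Given a 3-CNF formula $\phi_0$ with $m_0$ clauses, apply Theorem~\ref{thm:pcp} to obtain $\phi$ with $m$ clauses. We may assume that $m$ is large. Put
\[
	x=m^{1/(1+\theta)},\qquad k=\lceil x^\theta\rceil,\qquad s=\lceil x\rceil.
\]

Split the clauses of $\phi$ into $k$ blocks, each with at most $2m/k\le2x$ clauses. The graph $F$ has a vertex for each block and each assignment to the variables of the block that satisfies all its clauses. Two vertices are adjacent if they belong to different blocks and agree on their common variables. Thus $\log\nu=O(x)$. If $F$ has no edge, then $\phi_0$ is unsatisfiable. Otherwise we construct $X$, and~\eqref{eq:size} gives $\log n=O(x\log x)$.

If $\phi_0$ is satisfiable, then $\omega(F)\ge k$ and $\opt(X)\le2L$. Suppose that it is not. A largest clique extends to an assignment that falsifies at most $(k-\omega(F))\cdot2m/k$ clauses of $\phi$. Hence $k-\omega(F)\ge\eta k/2$, and
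\[
	\opt(X)~\ge~L\Bigl(1+\frac{\eta}{8k}\Bigr)^s~\ge~L\cdot2^{\Omega(x^{1-\theta})}.
\]
The approximation factor is $2^{O((x\log x)^\alpha)}$. Since $\alpha<1-\theta$, the algorithm distinguishes the two cases. Since $\beta<\theta$, the total time is
\[
	m_0^{O(1)}+2^{O((x\log x)^{1+\beta})}~\le~m_0^{O(1)}+2^{m^{1-\Omega(1)}}~=~2^{o(m_0)},
\]
and the Exponential Time Hypothesis fails.
\end{proof}

\section{Conclusions}

We have shown that \MCS\ is hard to approximate within an almost polynomial factor, already for two colors in the Euclidean plane and in planar graphs. The following questions remain.

\begin{itemize}
\item Is there a quasi-polynomial-time approximation scheme in the plane or in planar graphs? Our assumptions are stronger than $\mathrm P\ne\mathrm{NP}$, and this is inherent in the construction. The labeling instances have treewidth $O(k)$ with $k=O(\log n)$, so they can be solved exactly in quasi-polynomial time.
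\item Can one achieve the factor $n^\varepsilon$ in polynomial time, for every $\varepsilon>0$? We do not know how to achieve even $n^{1-\varepsilon}$ for some $\varepsilon>0$.
\item What happens if the sites can be placed anywhere in the plane, as when fitting a Voronoi diagram to a given tessellation~\cite{Aloupis,HK}? Our reduction does not apply, because two freely placed sites classify a whole zipper.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABMP}
M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symb. Log.} 66(1):171--191, 2001.

\bibitem{Aloupis}
G.~Aloupis, H.~P\'erez-Ros\'es, G.~Pineda-Villavicencio, P.~Taslakian, and D.~Trinchet-Almaguer.
Fitting Voronoi diagrams to planar tesselations.
\emph{Proc. IWOCA 2013}, LNCS 8288, pp.~349--361.

\bibitem{Banik}
A.~Banik, S.~Das, A.~Maheshwari, B.~Manna, S.~C. Nandy, Krishna Priya K.~M., B.~Roy, S.~Roy, and A.~Sahu.
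New complexity and algorithmic bounds for minimum consistent subsets.
arXiv:2404.15487, 2024.

\bibitem{BS}
E.~Ben-Sasson and M.~Sudan.
Short PCPs with polylog query complexity.
\emph{SIAM J. Comput.} 38(2):551--607, 2008.

\bibitem{Biniaz}
A.~Biniaz, S.~Cabello, P.~Carmi, J.-L. De~Carufel, A.~Maheshwari, S.~Mehrabi, and M.~Smid.
On the minimum consistent subset problem.
arXiv:1810.09232, 2018.

\bibitem{BCMP}
\'E.~Bonnet, S.~Cabello, B.~Mohar, and H.~P\'erez-Ros\'es.
The inverse Voronoi problem in graphs.
arXiv:1811.12547, 2018.

\bibitem{Chitnis}
R.~Chitnis.
Refined lower bounds for nearest neighbor condensation.
\emph{Proc. ALT 2022}, PMLR 167, pp.~262--281.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Dinur}
I.~Dinur.
The PCP theorem by gap amplification.
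\emph{J. ACM} 54(3), Article 12, 2007.

\bibitem{GVW}
R.~Ganian, M.~Vasilakis, and S.~Wietheger.
Improved learning with structure: fine-grained complexity of minimum consistent subset.
arXiv:2607.28240, 2026.

\bibitem{GKN}
L.-A. Gottlieb, A.~Kontorovich, and P.~Nisnevitch.
Near-optimal sample compression for nearest neighbors.
\emph{IEEE Trans. Inf. Theory} 64(6):4120--4128, 2018.

\bibitem{Hart}
P.~E. Hart.
The condensed nearest neighbor rule.
\emph{IEEE Trans. Inf. Theory} 14(3):515--516, 1968.

\bibitem{HK}
D.~Heath and S.~Kasif.
The complexity of finding minimal Voronoi covers with applications to machine learning.
\emph{Comput. Geom.} 3:289--305, 1993.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.} 63(4):512--530, 2001.

\bibitem{JC}
P.~G. Jeavons and M.~C. Cooper.
Tractable constraints on ordered domains.
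\emph{Artif. Intell.} 79(2):327--339, 1995.

\bibitem{KMR}
D.~Karger, R.~Motwani, and G.~D.~S. Ramkumar.
On approximating the longest path in a graph.
\emph{Algorithmica} 18(1):82--98, 1997.

\bibitem{KLM}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi.
On the parameterized complexity of approximating dominating set.
\emph{J. ACM} 66(5), Article 33, 2019.

\bibitem{KKR}
K.~Khodamoradi, R.~Krishnamurti, and B.~Roy.
Consistent subset problem with two labels.
\emph{Proc. CALDAM 2018}, LNCS 10743, pp.~131--142.

\bibitem{Manna}
B.~Manna.
Minimum strict consistent subset in paths, spiders, combs and trees.
arXiv:2405.18569, 2024.

\bibitem{Marx}
D.~Marx.
On the optimality of planar and geometric approximation schemes.
\emph{Proc. FOCS 2007}, pp.~338--348.

\bibitem{NW}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{J. Comput. Syst. Sci.} 49(2):149--167, 1994.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
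Planar grid embedding in linear time.
\emph{IEEE Trans. Circuits Syst.} 36(9):1230--1234, 1989.

\bibitem{Wilfong}
G.~Wilfong.
Nearest neighbor problems.
\emph{Proc. SoCG 1991}, pp.~224--233.

\end{thebibliography}
\end{document}
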